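\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thmMain}{Theorem~(\ref{thm:main})}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UV}{\mathscr{U}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\xx}{\mathfrak{a}}
\newcommand{\yy}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}[1]{\mathrm{N}_{\mathsf{L}}^{#1}}
\newcommand{\NR}[1]{\mathrm{N}_{\mathsf{R}}^{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}
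\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Smoothing and strong identity elements via a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 14H10}
\keywords{Vertex operator algebras, mode transition algebras, sewing, conformal blocks}

\begin{abstract}
Damiolini, Gibney, and Krashen proved that a vertex operator algebra satisfies smoothing exactly when its mode transition algebras have strong identity elements. We give a shorter proof. Both conditions amount to one relation, $\Is u=q^{\deg u}u\Is$, for a power series $\Is$. For a single mode $u$ the relation can be read off from the conic $xy=qz^2$. It passes to products of modes, and its lowest coefficients are then the strong identity axioms.
\end{abstract}

\maketitle

Sewing relates conformal blocks on a nodal curve to those on nearby smooth curves. For a rational vertex operator algebra (VOA), it is done by inserting at the node a series built from dual bases of the simple modules \cite{TUY,NT,DGT}. For a general VOA, Damiolini, Gibney, and Krashen \cite{DGK} look for such a series in the \emph{mode transition algebra}, and they determine when it exists. This criterion underlies their construction of vector bundles of coinvariants on moduli of stable curves.

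Let $V$ be a VOA of CFT type, and let $U$ be the graded algebra generated by its modes. The mode transition algebra $\Ac=\bigoplus_{m,n\ge0}\Ac_{m,-n}$ is a $U$-bimodule, generated by the unit $\eps$ of the Zhu algebra $\Ac_{0,0}$, and it has a product $\star$. Elements $e_d\in\Ac_d:=\Ac_{d,-d}$ are \emph{strong identity elements} if $e_m\star\xx=\xx=\xx\star e_n$ for all $\xx\in\Ac_{m,-n}$. One says that $V$ \emph{satisfies smoothing} if, for every family over $\CC\ps{q}$ that smooths a node and every choice of modules at the marked points, some series $\Is=\eps+\Is_1q+\cdots\in\Ac\ps{q}$ makes $w\mapsto w\otimes\Is$ commute with the chiral Lie algebra. The criterion is the following \cite[Theorem 5.0.3]{DGK}.

\begin{thmMain}
A VOA of CFT type satisfies smoothing if and only if its mode transition algebras $\Ac_d$, $d\in\NN$, have strong identity elements.
\end{thmMain}

Most of the work lies in producing the identity elements, and in \cite{DGK} this takes three steps. First, monomials at the node of an arbitrary family are approximated by global sections, which yields a system of \emph{strong identity element equations} for the $\Is_d$ (Lemma 4.4.3 and Proposition 5.1.2 there). Next, the solution is replaced by a homogeneous solution of the same system (Lemma 5.1.4). Finally, the identity property is proved by induction over ordered monomials in the modes, moving one mode at a time across $\star$ (Lemma 5.1.5). Griffin \cite{Gri} extends the theorem to all algebraically closed fields, again by way of these equations. Gao and Liu \cite{GL} quote the theorem and give representation-theoretic characterizations of the strong identity condition.

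Our proof rests on two observations. The first is that smoothing is a hypothesis on every family, so we may choose the family. On the conic $s_+s_-=q$ the monomials at the node are already global sections, and they give, with no approximation,
\begin{equation}\label{eq:key}
\Is u=q^{\deg u}\,u\Is\qquad\text{in }\Ac\ls{q}
\end{equation}
for every mode $u$. The second is that \eqref{eq:key} is multiplicative in $u$, so it holds for every homogeneous $u\in U$. If $\deg u=d$, its coefficient of $q^d$ is $\Is_du=u\eps$, which is the left identity property. Negative degrees give the right identity property.

For a single mode, \eqref{eq:key} is the generating series of the equations of \cite{DGK}. Our proof that strong identity elements give smoothing is essentially theirs, and goes back to the sewing computation of \cite{TUY}. We use the definitions of \cite{DGK} but none of its lemmas. The only external inputs are the construction of the enveloping algebra and the standard rule for changing coordinates, both recalled below.

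\subsection*{Plan of the paper}
Sections~\ref{sec:alg} and~\ref{sec:geo} define the two sides of the equivalence and make each explicit in one lemma. Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:zhu}, which is independent of Sections~\ref{sec:geo} and~\ref{sec:proof}, recovers the theorem of \cite{DGK} on higher Zhu algebras.

\section{Background on mode transition algebras}\label{sec:alg}

Throughout, $V=\bigoplus_{k\ge0}V_k$ is a VOA of CFT type over $\CC$, and $V$-modules are admissible. We assume neither rationality nor any cofiniteness condition.

\subsection{The enveloping algebra}
Let $T$ be the enveloping algebra of the Lie algebra $V[t,t^{-1}]/\mathrm{Im}(L_{-1}+\partial_t)$. For homogeneous $a\in V$ and $n\in\ZZ$, the \emph{mode} $J_n(a)$ is the class of $a\,t^{\deg a+n-1}$, and we extend $J_n$ linearly to $V$. Grade $T$ by $\deg J_n(a)=-n$. Give $T_k$ the topology with basic neighborhoods of zero $\sum_{j\ge n}T_{k+j}T_{-j}$, for $n\in\ZZ$. The enveloping algebra $\UV$ of $V$ is obtained by completing $T$ in each degree and dividing by the closed ideal generated by the Jacobi and vacuum relations \cite{FZ}.

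Let $U$ be the image of $T$ in $\UV$, so that $U_k$ is spanned by the products of modes of total degree $k$. Let $\NL n$ and $\NR n$ be the degreewise closures in $\UV$ of $UU_{\le-n}$ and $U_{\ge n}U$. They are a left and a right ideal, and they agree in degree zero. In each degree they are closures of images of basic neighborhoods, hence open. Since $U$ is dense in each degree, it maps onto $\UV/\NL n$ and $\UV/\NR n$. The \emph{Zhu algebra} is $\Aa=\UV_0/(\NL1)_0$.

\subsection{The bimodule $\Ac$ and its product}
The \emph{mode transition algebra} is the $\UV$-bimodule
\[
\Ac=(\UV/\NL1)\otimes_{\UV_0}\Aa\otimes_{\UV_0}(\UV/\NR1),
\]
bigraded by the degrees of the two outer factors. We put $\eps=1\otimes1\otimes1$ and $\Ac_d=\Ac_{d,-d}$. For homogeneous $u,v,u',v'\in\UV$, the product is
\[
(u\eps v)\star(u'\eps v')=
\begin{cases}
u\otimes[vu']\otimes v'&\text{if }\deg v+\deg u'=0,\\
0&\text{otherwise.}
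\end{cases}
\]
The next lemma says that, when the degrees match, one multiplies by $u\eps v$ by deleting $\eps$.

\begin{lem}\label{lem:alg}
The space $\Ac_{m,-n}$ is spanned by the elements $u\eps v$ with $u\in U_m$ and $v\in U_{-n}$, and it is zero unless $m,n\ge0$. For such $u$ and $v$, and for $\xx\in\Ac_{k,-m}$ and $\yy\in\Ac_{n,-l}$,
\begin{equation}\label{eq:star}
\xx\star(u\eps v)=\xx\,uv,\qquad (u\eps v)\star\yy=uv\,\yy.
\end{equation}
\end{lem}

\begin{proof}
The middle factor of a simple tensor can be moved into either outer factor. The first claim follows because $U$ maps onto both outer factors, with $U_{<0}\subset\NL1$ and $U_{>0}\subset\NR1$. The same move gives $u\otimes[vu']\otimes v'=uv(u'\eps v')=(u\eps v)u'v'$, which is \eqref{eq:star}.
\end{proof}

The last two expressions also show that $\star$ is well defined: one does not depend on how the second factor is represented, and the other does not depend on how the first is.

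\begin{defn}\label{def:strong}
Elements $e_d\in\Ac_d$, for $d\in\NN$, are \emph{strong identity elements} if $e_m\star\xx=\xx=\xx\star e_n$ for all $m,n\in\NN$ and $\xx\in\Ac_{m,-n}$.
\end{defn}

\subsubsection{Relation to the literature}
These are the definitions of \cite[\S3.2 and Definition/Lemma 3.3.1(2)]{DGK}. That $\Ac$ acts on modules through multiplication in $\UV$ is observed in \cite[Appendix B]{DGK}. Formula \eqref{eq:star} is a two-sided form of that observation, and it is the only property of $\star$ that we use.

\section{Smoothings and the action at a node}\label{sec:geo}

We recall the geometric definitions from \cite[\S\S4--5]{DGK} and compute how a section acts at the node.

\subsection{Smoothing families}
Let $\Cs_0$ be a projective nodal curve with distinct smooth points $P_\bullet$ and formal coordinates $t_\bullet$ at them, such that $\Cs_0\setminus P_\bullet$ is affine. Fix a node $Q$ and formal coordinates $s_\pm$ at its preimages $Q_\pm$ in the normalization. These data determine a projective \emph{smoothing family} $(\Cs,P_\bullet,t_\bullet)$ over $S=\Spec\CC\ps q$. Its completed local ring at $Q$ is $\CC\ps{s_+,s_-}$, with $q=s_+s_-$. Modulo each power of $q$, the rest of the family is constant, and the two pieces are glued by the substitutions
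\begin{equation}\label{eq:glue}
\CC\ps{s_+,s_-}\longrightarrow\CC\ls{s_\pm}\ps q,\qquad s_\mp\mapsto q/s_\pm.
\end{equation}

\subsection{Sections near the node}
Let $\Ec=\mathcal V\otimes\omega_{\Cs/S}$, where $\mathcal V$ is the sheaf of vertex algebras attached to $V$. On the smooth locus, a relative coordinate $s$ identifies $\mathcal V$ with $V\otimes\mathcal O$. We need the transition rule only for fractional linear changes $s'=f(s)$. If $f(s+\zeta)-f(s)=\lambda\zeta/(1-c\zeta)$, then the section written $a$ in the coordinate $s$ is written $\lambda^{L_0}e^{cL_1}a$ in the coordinate $s'$ (see \cite{Hua}, \cite[Chapter 6]{FBZ}, and, for these conventions, \cite{Gui}).

For $s_-=q/s_+$ we have $\lambda=-q/s_+^2$ and $c=-1/s_+$. Since $L_1$ lowers degrees by one,
\[
(-q/s_+^2)^{L_0}\,e^{-L_1/s_+}\,s_+^{L_0}=s_-^{L_0}\,\gamma,
\qquad\text{where }\gamma=(-1)^{L_0}e^{-L_1}=e^{L_1}(-1)^{L_0}.
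\]
Note that $\gamma^2=1$. As $ds_+/s_+=-ds_-/s_-$, for each $a\in V$ the two expressions
\begin{equation}\label{eq:frame}
s_+^{L_0}a\,\frac{ds_+}{s_+}\quad\text{on }\{s_+\ne0\},
\qquad
-s_-^{L_0}\gamma(a)\,\frac{ds_-}{s_-}\quad\text{on }\{s_-\ne0\}
\end{equation}
define a single section $\tau(a)$. The sheaf $\Ec$ is extended across $Q$ by taking these sections, for $a$ in a basis of $V$, as a frame. Thus every section of $\Ec$ near $Q$ has an expansion $\sum_{i,j\ge0}s_+^is_-^j\tau(a_{ij})$ with $a_{ij}\in V$.

\subsection{The action of the chiral Lie algebra}
The chiral Lie algebra is a quotient of $\Gamma=H^0(\Cs\setminus P_\bullet,\Ec)$, so it is enough to say how $\sigma\in\Gamma$ acts. On $W^\bullet\ps q$, where $W^\bullet$ is the tensor product of modules placed at the marked points, it acts through its expansions in the coordinates $t_\bullet$. On $\Ac\ps q$ it acts by the sum of its two expansions under \eqref{eq:glue}, where a term $s_\pm^n\,s_\pm^{L_0}a\,ds_\pm/s_\pm$ acts by
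\[
X\mapsto J_n(a)X\quad\text{at }Q_+,\qquad X\mapsto XJ_{-n}(\gamma(a))\quad\text{at }Q_-.
\]
On $(W^\bullet\otimes\Ac)\ps q$ it acts by the Leibniz rule
\begin{equation}\label{eq:leibniz}
\sigma\cdot(w\otimes X)=(\sigma\cdot w)\otimes X+w\otimes(\sigma\cdot X).
\end{equation}

\begin{defn}\label{def:smoothing}
\emph{Smoothing holds} for $W^\bullet$ over $(\Cs,P_\bullet,t_\bullet)$ if there is a series $\Is=\sum_{d\ge0}\Is_dq^d\in\Ac\ps q$ with $\Is_0=\eps$ such that the map
\[
W^\bullet\ps q\to(W^\bullet\otimes\Ac)\ps q,\qquad w\mapsto w\otimes\Is,
\]
commutes with $\Gamma$. We say that $V$ \emph{satisfies smoothing} if this is so for all modules and all families.
\end{defn}

The series may depend on the family and the modules, and its coefficients need not be homogeneous. By \eqref{eq:leibniz}, the map commutes with $\Gamma$ if $\Gamma\cdot\Is=0$, and the converse holds when $W^\bullet\ne0$.

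\begin{lem}\label{lem:geo}
If $\sigma\in\Gamma$ has expansion $\sum s_+^is_-^j\tau(a_{ij})$ at $Q$, then for $X\in\Ac\ps q$,
\begin{equation}\label{eq:action}
\sigma\cdot X=\sum_{i,j\ge0}\Bigl(q^jJ_{i-j}(a_{ij})\,X-q^iX\,J_{i-j}(a_{ij})\Bigr).
\end{equation}
Given $X$ and $m$, the pairs $(i,j)$ that contribute to the coefficient of $q^m$ lie in a finite set independent of the $a_{ij}$.
\end{lem}

\begin{proof}
We have $s_+^is_-^j=q^js_+^{i-j}=q^is_-^{j-i}$. Together with \eqref{eq:frame} and $\gamma^2=1$, this gives the two terms of the summand. Choose $N$ so that $X_0,\dots,X_m$ lie in $\bigoplus_{k,l\le N}\Ac_{k,-l}$. By the vanishing in Lemma~\ref{lem:alg}, the first term contributes only if $j\le m$ and $i-j\le N$, and the second only if $i\le m$ and $j-i\le N$.
\end{proof}

\subsubsection{Relation to the literature}
Nothing in this section is new. The frame \eqref{eq:frame} and the computation before it appear in \cite[\S5]{Gui}, and the same extension of $\Ec$ across the node is used in \cite[\S4.4]{DGK}. Formula \eqref{eq:action} is the action in the proof of \cite[Proposition 5.1.2]{DGK}.

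\section{Strong identity elements via the conic}\label{sec:proof}

\begin{thm}\label{thm:main}
A VOA of CFT type satisfies smoothing if and only if its mode transition algebras $\Ac_d$, $d\in\NN$, have strong identity elements.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $V$ satisfies smoothing. Consider the conic
\[
\Cs=\{xy=qz^2\}\subset\mathbb P^2_S,\qquad s_+=x/z,\quad s_-=y/z,
\]
marked at the four points $s_\pm=1$ and $s_\pm=\infty$, with coordinates $s_\pm-1$ and $1/s_\pm$. Its special fiber is a stable pointed curve made of two lines. The complement of the node is covered by the charts $x\ne0$ and $y\ne0$. These are affine lines over $S$ with coordinates $1/s_\pm$, and they are disjoint modulo each power of $q$. Hence $\Cs$ is the smoothing family of its special fiber. Placing any nonzero modules at the marked points, we obtain $\Is\in\Ac\ps q$ with $\Is_0=\eps$ and $\Gamma\cdot\Is=0$.

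On this family $s_\pm$ are regular functions on the whole chart $z\neq0$, which contains $\Cs\setminus P_\bullet$, and \eqref{eq:frame} defines $\tau(a)$ on that whole chart. So each $s_+^is_-^j\tau(a)$ belongs to $\Gamma$, and \eqref{eq:action} gives
\begin{equation}\label{eq:mode}
q^i\,\Is\,J_{i-j}(a)=q^j\,J_{i-j}(a)\,\Is\qquad(a\in V,\ i,j\ge0).
\end{equation}
This is \eqref{eq:key} for modes. If \eqref{eq:key} holds for $u$ and $v$, then
\[
\Is uv=q^{\deg u}\,u\Is v=q^{\deg u+\deg v}\,uv\Is,
\]
so it holds for every homogeneous element of $U$.

Now let $u\in U_m$ and $v\in U_{-n}$, with $m,n\ge0$. The coefficient of $q^m$ in $\Is u=q^mu\Is$ and that of $q^n$ in $v\Is=q^n\Is v$ are
\[
\Is_mu=u\eps,\qquad v\Is_n=\eps v.
\]
Let $e_d$ be the component of $\Is_d$ in $\Ac_{d,-d}$. In bidegrees $(m,0)$ and $(0,-n)$, these equalities read $e_mu=u\eps$ and $ve_n=\eps v$. By \eqref{eq:star},
\[
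e_m\star(u\eps v)=e_muv=u\eps v=uve_n=(u\eps v)\star e_n.
\]
The elements $u\eps v$ span $\Ac_{m,-n}$, so the $e_d$ are strong identity elements.

Conversely, let $e_d$ be strong identity elements. Put $e_d=0$ for $d<0$ and $\Is=\sum_de_dq^d$. By \eqref{eq:star} and the identity property, $e_0=e_0\star\eps=\eps$. For $u\in U_k$ and $d\in\ZZ$ we claim that
\[
ue_d=e_{d+k}\star(ue_d)=(e_{d+k}u)\star e_d=e_{d+k}u.
\]
All four terms lie in $\Ac_{d+k,-d}$, so we may assume $d\ge0$ and $d+k\ge0$. The outer equalities are then the identity property. For the middle one, write $e_{d+k}=\sum_r v_r\eps v'_r$ as in Lemma~\ref{lem:alg}; by \eqref{eq:star}, both sides equal $\sum_r v_rv'_r\,u\,e_d$.

Multiplying by $q^{d+k}$ and summing over $d$ gives \eqref{eq:key}, and in particular \eqref{eq:mode}. So for $X=\Is$ every summand of \eqref{eq:action} vanishes. Thus $\Gamma\cdot\Is=0$ on every family, and $V$ satisfies smoothing. \qed

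\subsection{Other families}
Approximation by global sections is needed only for the following complement, which is \cite[Corollary 5.1.3]{DGK}. We prove it by the method used there.

\begin{cor}
If smoothing holds for one nonzero $W^\bullet$ over one family, then $V$ satisfies smoothing.
\end{cor}

\begin{proof}
Let $\Is$ be the given series. The first half of the proof above used the conic only to obtain \eqref{eq:mode}, so it is enough to prove \eqref{eq:mode}. Since $\Cs\setminus P_\bullet$ is affine, for each $r$ some $\sigma\in\Gamma$ is congruent to $s_+^is_-^j\tau(a)$ modulo $(s_+,s_-)^r$. Fix $m$ and take $r$ large. By Lemma~\ref{lem:geo}, the coefficient of $q^m$ in $\sigma\cdot\Is=0$ is then the coefficient of $q^m$ in \eqref{eq:mode}.
\end{proof}

\section{Higher Zhu algebras and induced modules}\label{sec:zhu}

Formula \eqref{eq:star} also gives the other principal result of \cite{DGK}, their Theorem 6.0.1. Here the argument is close to the original, with a retraction in place of central idempotents.

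Let $\Aa_d=\UV_0/(\NL{d+1})_0$ be the $d$th Zhu algebra, and $\pi_d\colon\Aa_d\to\Aa_{d-1}$ the projection. By continuity, $\NL n\UV_k\subset\NL{n-k}$ and $\UV_k\NR n\subset\NR{n+k}$. Hence $\Ac_d$ is a left $\Aa_d$-module, and $\mu_d(u\eps v)=[uv]$ defines an $\Aa_d$-linear map $\mu_d\colon\Ac_d\to\Aa_d$. As $(\NL{d+1})_0$ is open, we have $(\NL d)_0=U_dU_{-d}+(\NL{d+1})_0$, so the image of $\mu_d$ is $\ker\pi_d$.

\begin{thm}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Ac_d$ has an identity element, then $\mu_d$ is split injective and $\Aa_d\cong\Ac_d\times\Aa_{d-1}$ as rings.
\item[(b)] Suppose that strong identity elements exist, and that $L_0$ acts on an $\Aa$-module $W_0$ by a scalar $h$. Then $h$ is an eigenvalue of $L_0$ on every nonzero submodule of $W=(\UV/\NL1)\otimes_{\UV_0}W_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $e$ be the identity, and define $\rho\colon\Aa_d\to\Ac_d$ by $\rho(f)=fe$. By \eqref{eq:star}, $\xx\star\yy=\mu_d(\xx)\yy$ in $\Ac_d$. Therefore $\rho(\mu_d(\xx))=\xx\star e=\xx$ and $\rho(f)\star\rho(g)=f(e\star ge)=\rho(fg)$. So $\rho$ is a ring map that retracts $\mu_d$, and $(\rho,\pi_d)$ is an isomorphism.

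(b) Since $L_0$ acts on $W_d$ by $h+d$, a nonzero submodule contains a nonzero $w\in W_d$ for some $d$. Write $e_d=\sum_ru_r\eps v_r$ with $u_r\in U_d$ and $v_r\in U_{-d}$. By \eqref{eq:star}, $\sum_ru_rv_r$ acts as the identity on $\Ac_{d,0}$, hence on $W_d=\Ac_{d,0}\otimes_\Aa W_0$. So some $v_rw$ is nonzero, and it lies both in $W_0$ and in the submodule.
\end{proof}

\end{document}
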